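\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp criteria for spacetime convergence with the null distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen and Burtscher proved that warped product spacetimes with the null distance converge in the uniform, Gromov--Hausdorff and intrinsic flat sense if their warping functions converge uniformly. We find necessary and sufficient conditions for each of the three conclusions. The intrinsic flat criterion involves a new functional of the warping function and allows the volumes to diverge. For general globally hyperbolic slabs we prove that an asymptotic lower bound on null distances and convergence of the volumes imply intrinsic flat convergence. This proves a conjecture of Allen, without its boundary area bound and without its pointwise comparison of the metrics.
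\end{abstract}

\maketitle

\section{Introduction}

Exactly when does a sequence of spacetimes converge with respect to the null distance? The null distance of Sormani and Vega \cite{SV} makes a spacetime with a suitable time function into a metric space. One can then ask for uniform convergence of the distances, for Gromov--Hausdorff (GH) convergence, or for Sormani--Wenger intrinsic flat (SWIF) convergence \cite{SW}. In this paper we answer all three questions for compact warped products, and we prove a SWIF convergence theorem for spacetimes without symmetry.

\subsection{Warped product spacetimes}

Let $I=[a,b]$ with $a<b$, and let $(\Sigma,\sigma)$ be a compact connected Riemannian manifold of dimension $n\ge1$, possibly with boundary. Whenever currents are involved, $\Sigma$ is oriented. For continuous $f\colon I\to(0,\infty)$ let $M_f$ be $M=I\times\Sigma$ with the null distance $\hat d_f$ of $-dt^2+f(t)^2\sigma$ and the time function $t$. For a sequence $f_j$ we write $M_j$ and $\hat d_j$.

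The main theorem of Allen and Burtscher \cite[Theorem 1.4]{AB} states that uniform convergence $f_j\to f_\infty$ implies uniform, GH and SWIF convergence $M_j\to M_\infty$. Kunzinger and Steinbauer \cite{KS} studied the corresponding question for generalized cones. Allen \cite[Theorem 1.3]{A1} obtained uniform and GH convergence assuming only that $f_j\ge(1-\frac1j)f_\infty$ and $f_j\to f_\infty$ in $L^1$. More recently, Prados-Abad and Zoghlami \cite{PZ} proved uniform convergence for bounded increasing sequences of spatial metrics. These conditions are sufficient ones, and the last two results do not address SWIF convergence.

Let $\nu$ be Lebesgue measure on $I$ plus unit masses at $a$ and $b$. Let $m_f(s,t)$ be the minimum of $f$ on the closed interval between $s$ and $t$, and put
\[
 \En(f)=\int_I\int_I m_f(s,t)^n\,d\nu(s)\,dt .
\]
We consider the conditions
\begin{gather}
 \max_I\,(f_\infty-f_j)_+\to0\quad\text{and}\quad f_j\to f_\infty\text{ in Lebesgue measure},\tag{C1}\label{C1}\\
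 \En(f_j)\to\En(f_\infty).\tag{C2}\label{C2}
\end{gather}
\emph{Reversing time} means replacing $f(t)$ by $\check f(t)=f(a+b-t)$. This changes neither $\En(f)$ nor the isometry class of $M_f$.

\begin{thm}\label{thm:warped}
Let $f_j,f_\infty\colon I\to(0,\infty)$ be continuous.
\begin{enumerate}
\item[(i)] $\hat d_j\to\hat d_\infty$ uniformly if and only if $\hat d_j\to\hat d_\infty$ pointwise, if and only if \eqref{C1} holds.
\item[(ii)] $M_j\to M_\infty$ in the GH sense if and only if \eqref{C1} holds after reversing time in some of the $f_j$.
\item[(iii)] If \eqref{C1} and \eqref{C2} hold, then $M_j\to M_\infty$ in the SWIF sense. Conversely, if $M_j\to M_\infty$ in the SWIF sense, then \eqref{C1} and \eqref{C2} hold after reversing time in some of the $f_j$.
\end{enumerate}
\end{thm}

Time reflection reverses the orientation, so (iii) is an equivalence up to the choice of orientations. No bounds on the $f_j$, the diameters or the volumes are assumed. Within this class SWIF convergence turns out to be strictly stronger than GH convergence, and it can occur while the volumes tend to infinity (Example~\ref{ex:spike}). We also obtain the optimal Lebesgue exponents.

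\begin{cor}\label{cor:Lp}
Suppose that $\max_I(f_\infty-f_j)_+\to0$. Then $M_j\to M_\infty$ in the uniform, GH and SWIF sense if $f_j\to f_\infty$ in $L^n$, and also if $f_j\to f_\infty$ in $L^{n/2}$ and the values $f_j(a),f_j(b)$ are bounded. Neither exponent can be lowered.
\end{cor}

\subsection{Globally hyperbolic spacetimes}

A stated aim of \cite{AB} is to pass from warped products to general spacetimes. By a \emph{slab} we mean $M=I\times\Sigma$, with $I$ and $\Sigma$ as above, carrying a continuous Lorentzian metric
\[
 \g=-h(t,x)^2dt^2+\sigma_t
\]
and the null distance $\hat d$ of the time function $t$. By \cite{BS}, globally hyperbolic spacetimes with compact Cauchy surfaces are exhausted by slabs. The null distance depends only on the metrics $\gamma_t=h^{-2}\sigma_t$, and the relevant volume is
\[
 V(M)=\int_I\operatorname{Vol}(\Sigma,\gamma_t)\,dt .
\]

Allen \cite[Conjecture 1.8]{A2} conjectured a Lorentzian version of the ``volume above distance below'' theorem of Allen, Perales and Sormani \cite{APS}. With volumes and areas measured by $\gamma$, it says that slabs on a fixed $I\times\Sigma$ converge in the SWIF sense to a smooth slab $M_\infty$ provided that $\gamma_j\ge(1-\frac1j)\gamma_\infty$, that $V(M_j)\to V(M_\infty)$, and that the areas of $\partial\Sigma$ are uniformly bounded. He proved the static case \cite[Theorem 1.5]{A2}. We prove a stronger statement.

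\begin{thm}\label{thm:slab}
Let $M_j$ and $M_\infty$ be oriented slabs of the same dimension. Suppose that there are continuous maps $\phi_j\colon(M_j,\partial M_j)\to(M_\infty,\partial M_\infty)$ of degree one and numbers $\varepsilon_j\to0$ such that
\begin{equation}\label{below}
 \hat d_\infty(\phi_j(p),\phi_j(q))\le\hat d_j(p,q)+\varepsilon_j,\qquad p,q\in M_j .
\end{equation}
Then $\liminf_jV(M_j)\ge V(M_\infty)$. If $V(M_j)\to V(M_\infty)$, then $M_j\to M_\infty$ in the SWIF sense, and the masses converge.
\end{thm}

The topology of $M_j$ may vary, and $\phi_j$ need not respect the time functions. By Proposition~\ref{prop:Finsler} below, $\gamma_j\ge(1-\frac1j)\gamma_\infty$ implies $\hat d_j\ge(1-\frac1j)\hat d_\infty$, and hence \eqref{below} for the identity map. This gives the following.

\begin{cor}\label{cor:conj}
Allen's conjecture holds, even without the area bound and for continuous limit metrics.
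\end{cor}

The proof of Theorem~\ref{thm:slab} borrows several ideas. Semicontinuity of volume is obtained by a degree argument in the spirit of Ivanov \cite{Iv}. Lipschitz functions are pushed forward to functions of bounded variation, as in Ambrosio and Kirchheim \cite[Section 7]{AK} and in Z\"ust's proof of Lipschitz-volume rigidity \cite{Z} (see also \cite{BCS,DP}). The spaces are glued along a good set as in \cite{APS}. The rigidity theorems just mentioned require an infinitesimally Euclidean target, which a null distance is not. Lemma~\ref{lem:linear} replaces that assumption.

\subsection{Outline}

Section~\ref{sec:back} fixes notation and recalls facts about currents. In Section~\ref{sec:Finsler} we identify the null distance with a Finsler distance and compute the mass. In Section~\ref{sec:warped} we prove Theorem~\ref{thm:warped} and Corollary~\ref{cor:Lp}. Section~\ref{sec:slab}, which is independent of Section~\ref{sec:warped}, contains the proof of Theorem~\ref{thm:slab}.

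\section{Background}\label{sec:back}

\subsection{Null distance}

A piecewise causal curve in a slab consists of finitely many smooth causal pieces, each directed to the future or to the past. Its null length is the total variation of $t$ along it. The null distance $\hat d(p,q)$ is the infimum of the null lengths of such curves from $p$ to $q$ \cite{SV}. We write $G=dt^2+\gamma$ for the associated Riemannian metric and $\mu$ for its volume measure, so that $\mu(M)=V(M)$.

\subsection{Integral currents}

We use the metric currents of \cite{AK}, with mass measure $\|S\|$, mass $\mass(S)$ and boundary $\partial S(\varphi,\pi_1,\dots)=S(1,\varphi,\pi_1,\dots)$. An $L$-Lipschitz map increases $k$-dimensional mass by a factor of at most $L^k$. Let $S$ be an integral $k$-current, $\varphi$ a bounded Borel function, and $\pi_i$ Lipschitz functions whose restrictions to a Borel set $E$ are locally $L_i$-Lipschitz, where $L_i\ge0$. Then
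\begin{equation}\label{local}
 |S(\varphi1_E,\pi_1,\dots,\pi_k)|\le L_1\cdots L_k\int_E|\varphi|\,d\|S\| .
\end{equation}
Indeed, up to a null set $E$ splits into countably many Borel pieces on which each $\pi_i$ is $L_i$-Lipschitz. On each piece, locality \cite[Theorem 3.5]{AK} allows us to replace $\pi_i$ by an $L_i$-Lipschitz extension.

\subsection{Sormani--Wenger intrinsic flat distance}

For an integral current $S$ in a complete metric space $Z$, let $\Fl(S)$ be the infimum of $\mass(A)+\mass(B)$ over integral currents with $S=A+\partial B$. The SWIF distance $\dF$ between integral current spaces with currents $T,T'$ is the infimum of $\Fl(\iota_\#T-\iota'_\#T')$ over isometric embeddings $\iota,\iota'$ into a common $Z$ \cite{SW}. We need the following form of the classical homotopy formula.

\begin{lem}\label{lem:homotopy}
Let $\Omega$ be a compact oriented $k$-manifold with corners, with a continuous Riemannian metric. If $u,v\colon\Omega\to\ell^\infty$ are locally $L$-Lipschitz and $L\ge1$, then
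\[
 \Fl(u_\#\cur\Omega-v_\#\cur\Omega)\le(k+1)!\,L^k\Big(\int_\Omega\|u-v\|+\int_{\partial\Omega}\|u-v\|\Big).
\]
\end{lem}

\begin{proof}
With $H(s,p)=su(p)+(1-s)v(p)$, the difference of the currents is $\partial H_\#\cur{[0,1]\times\Omega}+H_\#\cur{[0,1]\times\partial\Omega}$. If $\pi$ is $1$-Lipschitz, the derivative of $\pi\circ H$ is bounded by $\|u-v\|$ in the direction $s$, and by $L$ in unit directions of $\Omega$. Expanding the determinants that define the two currents bounds their masses.
\end{proof}

\section{$(M,\hat d)$ as a Finsler space}\label{sec:Finsler}

On a slab consider the norm $F$ and its dual norm $F^*$, given by
\[
 F(c\,\partial_t+v)=\max\{|c|,|v|_\gamma\},\qquad F^*(c\,dt+\alpha)=|c|+|\alpha|_\gamma
\]
for spatial $v$ and $\alpha$. The next statement extends the formula for Lorentzian products in \cite[Proposition 3.3]{SV} and \cite[Lemma 4.4]{AB}. See \cite{BG} for comparisons of null distances with Wick-rotated metrics.

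\begin{prop}\label{prop:Finsler}
The null distance $\hat d(p,q)$ is the infimum of the $F$-lengths of Lipschitz curves from $p$ to $q$.
\end{prop}

\begin{proof}
On piecewise causal curves null length and $F$-length agree, which gives one inequality. For the other let $\varepsilon>0$. Every point has a convex coordinate neighborhood $J\times U$ in $M$ on which $\gamma\le\gamma_0\le(1+\varepsilon)^2\gamma$ for some constant metric $\gamma_0$. For $(s,x),(t,y)$ in this neighborhood put $l=\max\{|t-s|,|y-x|_{\gamma_0}\}$. Choose a piecewise affine path $[0,l]\to J$ from $s$ to $t$ with slopes $\pm1$, and move simultaneously from $x$ to $y$ with constant velocity. This curve is piecewise causal and has null length $l$. Every curve in $J\times U$ between the same points has $F$-length at least $l/(1+\varepsilon)$. Now subdivide a given Lipschitz curve into pieces lying in such neighborhoods.
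\end{proof}

Consequently $\hat d\le d_G\le\sqrt2\,\hat d$, so $T=\cur M$ makes $(M,\hat d)$ an integral current space. In coordinates, $\hat d(p,q)/F_o(q-p)\to1$ as $p,q\to o$. A $1$-Lipschitz function $w$ satisfies $|dw|_G\le F^*(dw)\le1$ almost everywhere. Conversely, a locally Lipschitz function on the interior of $M$ with $F^*(dw)\le1$ almost everywhere extends to a $1$-Lipschitz function on $M$, as one sees by mollifying in the neighborhoods used above.

Let $p_0$ be an interior point, $e$ a spatial unit vector at $p_0$, and $0<\delta\le\frac1{16n}$. Choose oriented coordinates $x^1,\dots,x^n$ on $\Sigma$ such that $\gamma=(1+\delta)^2\sum(dx^i)^2$ and $\partial_1=\pm(1+\delta)e$ at $p_0$, and put $x^0=t$. Let $U$ be a sufficiently small open coordinate box around $p_0$, with closure in the interior of $M$. Then $x^0$ and all functions $\sum_{i\ge1}c_ix^i$ with $\sum c_i^2=1$ are $1$-Lipschitz on $\overline U$, and the Lebesgue measure $\Leb$ of the coordinates satisfies
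\begin{equation}\label{chart}
 (1-2n\delta)\mu\le\Leb\le\mu\quad\text{on }U .
\end{equation}
We call $U$ a \emph{$\delta$-chart}.

\begin{lem}\label{lem:mass}
We have $\|T\|=\mu$. In particular $\mass(T)=V(M)$.
\end{lem}

\begin{proof}
Hadamard's inequality gives $|d\pi_0\wedge\dots\wedge d\pi_n|_G\le1$ for $1$-Lipschitz $\pi_i$, so $\|T\|\le\mu$. Testing with $x^0,\dots,x^n$ gives $\|T\|\ge\Leb$ on each $\delta$-chart. Let $\delta\to0$.
\end{proof}

\section{Convergence of warped product spacetimes}\label{sec:warped}

Put $\eta(t)=\int_a^t1/f$ and $f^{(r)}(s)=\min\{f(t):t\in I,\ |t-s|\le r\}$.

\begin{lem}
For $p=(s,x)$ and $q=(t,y)$ we have
\begin{align}
 &|t-s|\le\hat d_f(p,q)\le|s-t'|+|t'-t|+f(t')\,d_\sigma(x,y)\quad\text{for all }t'\in I,\label{W1}\\
 &\hat d_f(p,q)\ge\min\{r,f^{(r)}(s)\,d_\sigma(x,y)\}\quad\text{for all }r>0,\label{W2}\\
 &\hat d_f(p,q)=|t-s|\quad\text{if }d_\sigma(x,y)\le|\eta(t)-\eta(s)|,\label{W3}\\
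 &\hat d_f(p,q)\ge|t-s|+f_{\min}\big(d_\sigma(x,y)-|\eta(t)-\eta(s)|\big).\label{W4}
\end{align}
\end{lem}

\begin{proof}
We use Proposition~\ref{prop:Finsler}. For \eqref{W1} travel through the slice at time $t'$. A curve from $p$ of length at most $r$ stays where $f\ge f^{(r)}(s)$, which gives \eqref{W2}. For \eqref{W3} use a curve $t'\mapsto(t',\alpha(\eta(t')))$ with $\alpha$ a $1$-Lipschitz path in $\Sigma$. For \eqref{W4} assume $s\le t$. The function $w(t',z)=t'+f_{\min}(d_\sigma(x,z)-\eta(t'))$ has $F^*(dw)\le(1-f_{\min}/f)+f_{\min}/f=1$, so $\hat d_f(p,q)\ge w(q)-w(p)$.
\end{proof}

\subsection{Uniform convergence}

Recall that $f_j$ \emph{$\Gamma$-converges} to $f_*\colon I\to[0,\infty]$ if $\liminf f_j(t_j)\ge f_*(s)$ whenever $t_j\to s$, and if for each $s$ there are $t_j\to s$ with $f_j(t_j)\to f_*(s)$. Every sequence has a $\Gamma$-convergent subsequence, and the limit is lower semicontinuous \cite[Proposition 6.8, Theorem 8.5]{DM}.

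\begin{lem}\label{lem:compact}
Suppose that $f_j$ $\Gamma$-converges to $f_*$ and that $\{f_*<\infty\}$ is dense. Then the $\hat d_j$ are uniformly bounded and equicontinuous on $M\times M$. Every subsequential limit $d_*$ is a continuous pseudometric with the following properties.
\begin{enumerate}
\item[(a)] $d_*((s,x),(t,y))\ge|t-s|$, with equality if $x=y$.
\item[(b)] On $\{s\}\times\Sigma$ it vanishes if $f_*(s)=0$, and is definite otherwise.
\item[(c)] For each $s$, $d_*((s,x),(s,y))/d_\sigma(x,y)\to f_*(s)$ uniformly as $d_\sigma(x,y)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $r>0$, a finite $\frac r2$-dense subset of $\{f_*<\infty\}$ yields a constant $\Lambda_r$ such that $f_j^{(r)}\le\Lambda_r$ on $I$ for large $j$. By \eqref{W1}, $\hat d_j((s,x),(t,y))\le2r+|t-s|+\Lambda_rd_\sigma(x,y)$ for these $j$. This proves boundedness and equicontinuity. Property (a) is clear. If $0<\lambda<f_*(s)$, there is $r>0$ with $f_j^{(r)}(s)\ge\lambda$ for large $j$. Hence \eqref{W2} and \eqref{W1} give the bounds $d_*\ge\min\{r,\lambda d_\sigma\}$ and $d_*\le f_*(s)d_\sigma$ on $\{s\}\times\Sigma$. These imply (b) and (c).
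\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warped}(i)]
Assume \eqref{C1}. Then $f_j$ $\Gamma$-converges to $f_\infty$, so the $\hat d_j$ are equicontinuous and it suffices to prove pointwise convergence. Since $f_j\ge(1-o(1))f_\infty$, Proposition~\ref{prop:Finsler} gives $\hat d_j\ge(1-o(1))\hat d_\infty$. By bounded convergence, $\eta_j\to\eta_\infty$. If $(s,x)$ and $(t,y)$ are joined by a causal curve of $M_\infty$, then $d_\sigma(x,y)\le|\eta_\infty(t)-\eta_\infty(s)|$. So there are $y_j\to y$ with $d_\sigma(x,y_j)\le|\eta_j(t)-\eta_j(s)|$. By \eqref{W3} and equicontinuity, $\hat d_j((s,x),(t,y))\to|t-s|$. Summing over the pieces of a piecewise causal curve gives $\limsup\hat d_j\le\hat d_\infty$.

Conversely, assume pointwise convergence. Let $t_j\to s$ along a subsequence, and let $r>0$. For $x\ne y$ sufficiently close, \eqref{W2} and \eqref{W1} give
\[
 f_\infty^{(r)}(s)\,d_\sigma(x,y)\le\hat d_\infty((s,x),(s,y))\le\liminf f_j(t_j)\,d_\sigma(x,y).
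\]
Thus $\liminf f_j(t_j)\ge f_\infty(s)$. By compactness of $I$, $\max(f_\infty-f_j)_+\to0$. In particular, the $f_j$ are bounded away from $0$ and $(1/f_j-1/f_\infty)_+\to0$ uniformly.

If $0<\eta_\infty(t)-\eta_\infty(s)\le\operatorname{diam}\Sigma$, choose $x,y$ at exactly this distance. Applying \eqref{W3} to $f_\infty$ and \eqref{W4} to $f_j$ gives $\liminf\int_s^t1/f_j\ge\int_s^t1/f_\infty$. Summing over a partition, the same holds on $I$. Therefore $1/f_j\to1/f_\infty$ in $L^1$, and $f_j\to f_\infty$ in measure.
\end{proof}

\subsection{Gromov--Hausdorff convergence}

GH and SWIF limits are only defined up to isometry, so we must recover the time function from the distance. In the setting of Lemma~\ref{lem:compact} let $Y$ be the metric quotient of $(M,d_*)$. Since $M$ is compact, $Y$ has the quotient topology. By (a) and (b), $\{f_*>0\}\times\Sigma$ is mapped homeomorphically onto an open set $Y^+\subseteq Y$.

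\begin{prop}\label{prop:rigid}
Suppose that $Y^+\subseteq Y'\subseteq Y$ and that $\Phi\colon Y'\to M_f$ is a surjective isometry, where $f$ is continuous and positive. Then $d_*=\hat d_f$ or $d_*=\hat d_{\check f}$.
\end{prop}

\begin{proof}
Write $\hat d=\hat d_f$ and $u=t\circ\Phi^{-1}$. We may replace $f$ by $\check f$ and compose $\Phi$ with isometries. In Steps 1--3 we arrange that $Y'=Y^+=Y$ and $u=t$.

\textit{Step 1: The extreme levels of $u$.} Let $u(M)=[c,c']$. The set $\{f_*>0\}$ is open in $I$ and contained in $[c,c']$. If $c=c'$, it would be empty and $Y'$ would be a point. So $c<c'$. A zero of $f_*$ in $(c,c')$ would give a point that disconnects $M$, which is impossible. Hence $f_*>0$ on $(c,c')$, and $Y'=t^{-1}[c,c']$ because $Y'$ is compact. Let $S=\{u=c\}$ and $S'=\{u=c'\}$. By (a),
\begin{equation}\label{sum}
 \hat d(p,S)=u(p)-c,\qquad\hat d(p,S)+\hat d(p,S')=c'-c\le b-a,\qquad p\in M .
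\end{equation}
If $S$ is not a point, then $f_*(c)>0$, and so $c=a$. By topological invariance of the boundary, $S\subseteq\partial M$ in this case, and its connected dense subset $S_0=\Phi(\{a\}\times\operatorname{int}\Sigma)$ is open in $\partial M$. The analogous statements hold for $S'$.

\textit{Step 2: $\Sigma$ is not an interval.} Suppose first that $S=\{(s,x)\}$ and $S'=\{(s',x')\}$. The sum in \eqref{sum} is at least $s+s'-2a$ at $(a,z)$, and at least $2b-s-s'$ at $(b,z)$. These bounds add up to $2(b-a)$, so both are attained for every $z$. By \eqref{W4}, $d_\sigma(z,x)\le\eta(s)$ and $d_\sigma(z,x')\le\eta(s')$ for all $z$. Hence $\eta(s)$ and $\eta(s')$ are positive and at least $d_\sigma(x,x')$. Let $z$ be a midpoint of $x$ and $x'$. By \eqref{W3}, the sum at $(a+\varepsilon,z)$ equals $c'-c-2\varepsilon$ for small $\varepsilon>0$, a contradiction.

So one of the two sets is not a point. We treat $S$, the other case being symmetric. We claim that $S_0$ contains no point $q=(s,x)\in(a,b)\times\partial\Sigma$. If it does, then $n\ge2$, so for small $r$ there is $y\in\partial\Sigma$ with $d_\sigma(x,y)=r/f_{\max}$. The points $q$, $q'=(s,y)$ and $p_\pm=(s\pm r,x)$ lie in $S_0$. By \eqref{W3} and \eqref{W4},
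\[
 \hat d(p_\pm,q)=\hat d(p_\pm,q')=r,\qquad\hat d(p_+,p_-)=2r,\qquad\hat d(q,q')\ge rf_{\min}/f_{\max}.
\]
If $f_*(a)<\infty$, then by (c) these four points embed in $\R^n$ with bi-Lipschitz constant tending to $1$ as $r\to0$. The parallelogram law then gives $\hat d(q,q')=o(r)$, a contradiction. If $f_*(a)=\infty$, then by (c) the preimage of the segment from $p_-$ to $p_+$ is a curve in $(\Sigma,d_\sigma)$ with speed zero. It is therefore constant, which is also absurd. This proves the claim.

It follows that $S$ lies in one component of $\partial I\times\Sigma$. After reversing time if necessary, $S\subseteq\{a\}\times\Sigma$. Then \eqref{sum} shows that $c'=b$ and $\{b\}\times\Sigma\subseteq S'$. Applying the claim to $S'$ gives $S'=\{b\}\times\Sigma$. Hence $f_*>0$ on $I$ and $u=b-\hat d(\cdot,S')=t$.

\textit{Step 3: $\Sigma=[0,l]$.} Call a point $o$ of a metric space a corner if
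\[
 \limsup_{p,q\to o}\ d(p,q)/\max\{d(o,p),d(o,q)\}\le1 .
\]
Since $\hat d$ is infinitesimally a maximum norm, the corners of $M_f$ are exactly the four vertices of the rectangle. By (a), no point of $Y'$ with $c<t<c'$ is a corner. Each $\hat d_j$, and hence $d_*$, depends on the spatial coordinates only through $|x-y|$. So if $f_*(c)>0$, the infinitely many points $(c,x)$ with $0<x<l$ are locally isometric to each other, and none is a corner. The same holds at $c'$. Thus the four vertices are the images of the points of $\{c,c'\}\times\{0,l\}$. It follows that $S$ and $S'$ are opposite sides of the rectangle, that $[c,c']=I$, and that $f_*>0$.

If these sides are the initial and final slices, then $u=t$ up to time reversal, by \eqref{sum}. Otherwise every point $(s,l)$ has distance $b-a$ from $I\times\{0\}$. This distance equals $f_{\min}l$ if $f(s)=f_{\min}$. In general it is at least $f_{\min}l+r(1-f_{\min}/f^{(r)}(s))$ for small $r$, as one sees by treating the initial part of length $r$ of a curve separately. So $f$ is constant, and $M_f$ is a square with the maximum norm. A diagonal reflection reduces this case to the previous one.

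\textit{Step 4: Conclusion.} Now $\Phi$ restricts to a homeomorphism of each slice $\{s\}\times\Sigma$. By (c), it multiplies $\sigma$-lengths by $f_*(s)/f(s)$, and its inverse multiplies them by the reciprocal. A surjection of $\Sigma$ cannot be a strict contraction, so $f_*=f$. Hence $\max(f-f_j)_+\to0$ and $d_*\ge\hat d$. Therefore $\Phi^{-1}$, viewed as a map from $M_f$ to itself, is surjective and $1$-Lipschitz. Such a self-map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}. This means that $d_*=\hat d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warped}(ii)]
Sufficiency follows from (i). Assume GH convergence. From any subsequence extract one that $\Gamma$-converges to some $f_*$. If $f_*=\infty$ on an interval $[s-r,s+r]$, then $f_j^{(r)}(s)\to\infty$. By \eqref{W2} the $M_j$ then contain arbitrarily large $r$-separated sets, contradicting convergence to a compact space. So Lemma~\ref{lem:compact} applies, and along a further subsequence $\hat d_j\to d_*$ uniformly. Then $Y$ is isometric to $M_\infty$, and Proposition~\ref{prop:rigid} identifies $d_*$. Since the first subsequence was arbitrary,
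\begin{equation}\label{either}
 \min\big\{\|\hat d_{f_j}-\hat d_\infty\|_\infty,\ \|\hat d_{\check f_j}-\hat d_\infty\|_\infty\big\}\to0 .
\end{equation}
Now apply (i).
\end{proof}

\subsection{Intrinsic flat convergence}

Write $m_j=m_{f_j}$. Summing over the components $J$ of $\{f_j>\lambda\}$, we have
\begin{equation}\label{layer}
 e_j(\lambda):=(\nu\otimes dt)(\{m_j>\lambda\})=\sum_J|J|\,\nu(J).
\end{equation}
To prove sufficiency we flatten these components inside $\ell^\infty$, one dyadic level at a time.

\begin{prop}\label{prop:suff}
Conditions \eqref{C1} and \eqref{C2} imply $\dF(M_j,M_\infty)\to0$.
\end{prop}

\begin{proof}
Let $\Lambda=1+\max f_\infty$. By \eqref{C1}, $m_j(s,t)\to m_\infty(s,t)$ for $s\ne t$. By \eqref{C2} and Scheff\'e's lemma, $m_j^n\to m_\infty^n$ in $L^1(\nu\otimes dt)$. Hence
\begin{equation}\label{tail}
 \int_\Lambda^\infty n\lambda^{n-1}e_j(\lambda)\,d\lambda=\iint(m_j^n-\Lambda^n)_+\,d\nu\,dt\to0 .
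\end{equation}
Fix a dense sequence $(p_k)$ in $M$, and embed $M_j$ and $M_\infty$ in $\ell^\infty$ by $\iota_j(p)=(\hat d_j(p,p_k))_k$. Let $j$ be so large that $\{f_j\le\Lambda\}\neq\emptyset$. For $\lambda\ge\Lambda$ define $\iota_j^\lambda$ to be $\iota_j$ on $\{f_j\le\lambda\}\times\Sigma$. Extend it over each component $J$ of $\{f_j>\lambda\}$, constantly in $t$ if $J$ contains $a$ or $b$, and by affine interpolation in $t$ otherwise.

The map $\iota_j^\lambda$ is $1$-Lipschitz in $t$ and $\lambda$-Lipschitz in $x$, and $\|\iota_j^\lambda-\iota_j\|\le|J|$ on $J\times\Sigma$. So $\iota_j^\lambda$ and $\iota_j^{2\lambda}$ differ by at most $2|J|$ on $J\times\Sigma$ and agree where $f_j\le\lambda$. Both are $2$-Lipschitz for $dt^2+4\lambda^2\sigma$. Lemma~\ref{lem:homotopy} for this metric gives
\[
 \Fl\big((\iota_j^{2\lambda})_\#T-(\iota_j^\lambda)_\#T\big)\le C\lambda^ne_j(\lambda)
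\]
with $C=C(\Sigma,\sigma)$. Here the atoms of $\nu$ account for the integral over $\partial I\times\Sigma$. Sum over $\lambda=2\Lambda,4\Lambda,\dots$. Since $\iota_j^\lambda=\iota_j$ for large $\lambda$ and $e_j$ is nonincreasing, \eqref{tail} yields $\Fl(\iota_{j\#}T-(\iota_j^{2\Lambda})_\#T)\to0$. Finally,
\[
 \|\iota_j^{2\Lambda}-\iota_\infty\|\le|\{f_j>\Lambda\}|+\|\hat d_j-\hat d_\infty\|_\infty\to0
\]
by (i), and Lemma~\ref{lem:homotopy} for the fixed metric $dt^2+4\Lambda^2\sigma$ completes the proof.
\end{proof}

For the converse we need lower bounds for $\dF$ that hold without a bound on the mass. Let $M_f$ be isometrically embedded in a complete space $Z$, and let
\[
 T=T'+A+\partial B
\]
with integral currents $T',A,B$ in $Z$. Let $\tau\colon Z\to I$ be a $1$-Lipschitz extension of $t$. For a closed coordinate cube $Q\subset\operatorname{int}\Sigma$ put
\[
 \rho_s=\dist(\cdot,\{s\}\times Q),\qquad N_{s,r}=\{\rho_s\le r,\ |\tau-s|\le r/4\}.
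\]

\begin{lem}\label{lem:test}
There are $C,r_0>0$, depending only on $Q$ and $\sigma$, such that for $s\in I$, $0<r<b-a$ and $r/r_0\le\lambda\le f^{(12r)}(s)$,
\begin{equation}\label{test1}
 \lambda^n\le\frac Cr\|T'+A\|(N_{s,r})+\frac C{r^2}\|B\|(N_{s,r}\cap\{\rho_s\ge r/2\}).
\end{equation}
If $s\in\{a,b\}$, then also
\begin{equation}\label{test2}
 \lambda^n\le C\,\mass(\partial T')+\frac Cr\|A\|(\{r/2\le\rho_s\le r\}).
\end{equation}
\end{lem}

\begin{proof}
Choose $r_0$ so that the closed $r_0$-neighborhood of $Q$ lies in an oriented chart $\xi$ of $\operatorname{int}\Sigma$. Scale $\xi$ so that its components are $1$-Lipschitz on that neighborhood. Let $K=M\cap\{\rho_s\le r\}$. By \eqref{W2}, each $(t,y)\in K$ has $|t-s|\le r$ and $d_\sigma(y,Q)\le r/\lambda\le r_0$. So $w^i(t,y)=\lambda\xi^i(y)$ is defined on $K$. By \eqref{W2} with radius $11r$, we have $|w^i(p)-w^i(q)|\le\hat d_f(p,q)$ for all $p,q\in K$ with $\hat d_f(p,q)\le10r$.

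For $z\in Z$ with $\dist(z,K)<2r$ set
\[
 v^i(z)=\min\{w^i(p)+2d_Z(z,p):p\in K,\ d_Z(z,p)\le8r\}.
\]
Comparison with a nearest point of $K$ shows that every minimizer satisfies $d_Z(z,p)\le3\dist(z,K)$. Hence $v^i=w^i$ on $K$, and $|v^i(z)-v^i(z')|\le2d_Z(z,z')$ whenever $d_Z(z,z')\le2r$. Being bounded, $v^i$ is Lipschitz. We extend it to a Lipschitz function on $Z$, which is locally $2$-Lipschitz on $\{\rho_s\le r\}$.

Let $\chi=\min\{1,(2-2\rho_s/r)_+\}$, and let $\pi$ be $\tau$ truncated to $[s-\frac r4,s+\frac r4]$. The integrand of $T(\chi,\pi,v^1,\dots,v^n)$ is nonnegative, and $\chi=1$ at the points of $I\times Q$ with $|t-s|\le\frac r4$. So
\[
 \tfrac r4\lambda^n|\xi(Q)|\le T(\chi,\pi,v)=(T'+A)(\chi,\pi,v)+B(1,\chi,\pi,v).
\]
The function $\chi$ is $\frac2r$-Lipschitz, equals $1$ on $\{\rho_s<\frac r2\}$ and vanishes on $\{\rho_s>r\}$. The function $\pi$ is locally constant where $|\tau-s|>\frac r4$. Thus \eqref{local} gives \eqref{test1}.

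If $s\in\{a,b\}$, then $K$ meets $\partial M$ only in $\{s\}\times\operatorname{int}\Sigma$. Hence $\lambda^n|\xi(Q)|\le|\partial T(\chi,v)|=|\partial T'(\chi,v)+A(1,\chi,v)|$, and \eqref{test2} follows in the same way.
\end{proof}

\begin{prop}\label{prop:lower}
There are $C,\varepsilon_0>0$, depending only on $I$ and $(\Sigma,\sigma)$, such that for all $f$, all $(n+1)$-dimensional integral current spaces $X'$ with current $T'$, and all $\varepsilon\in(0,\varepsilon_0)$,
\[
 \iint_{|s-t|<\varepsilon}m_f^n\,d\nu\,dt\le C\varepsilon\big(1+\mass(T')+\mass(\partial T')\big)+C\,\dF(M_f,X').
\]
\end{prop}

\begin{proof}
Fix $Q$, put $\varepsilon_0=\min\{1,r_0,b-a\}$, and consider any embeddings and any decomposition as above. We have $m_f(s,t)=f^{(|t-s|/2)}(\frac{s+t}2)$ in general, and $m_f(s,t)=f^{(|t-s|)}(s)$ for $s\in\{a,b\}$. So it suffices to bound
\[
 \int_0^\varepsilon\int_If^{(12r)}(s)^n\,d\nu(s)\,dr .
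\]
The part where the integrand is less than $1$ contributes at most $C\varepsilon$. Elsewhere we use Lemma~\ref{lem:test} with $\lambda=f^{(12r)}(s)$ and Fubini's theorem.

Consider first the Lebesgue part of $\nu$. The first term of \eqref{test1} contributes at most $C\varepsilon\,\mass(T'+A)$. For the second term fix $z\in Z$ and put $R=\rho_{\tau(z)}(z)$. Since $|\rho_s-\rho_{s'}|\le|s-s'|$, the point $z$ can lie in $N_{s,r}\cap\{\rho_s\ge\frac r2\}$ only if $\frac45R\le r\le4R$ and $|s-\tau(z)|\le\frac r4$. The integral of $r^{-2}$ over these $(s,r)$ is at most $\frac12\log5$. So this term contributes at most $C\mass(B)$.

For the atoms of $\nu$, a point $z$ occurs in the last term of \eqref{test2} only if $\rho_s(z)\le r\le2\rho_s(z)$. So the atoms contribute at most $C\varepsilon\mass(\partial T')+C\mass(A)$. Now take the infimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warped}(iii)]
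By Proposition~\ref{prop:suff} only the converse remains. Let $M_j$ and $M_\infty$ be embedded in spaces $Z_j$ so that their currents satisfy $T_j=T_\infty+A_j+\partial B_j$ with $\mass(A_j)+\mass(B_j)\to0$. By Proposition~\ref{prop:lower},
\begin{equation}\label{UI}
 \limsup_j\iint_{|s-t|<\varepsilon}m_j^n\,d\nu\,dt\le C'\varepsilon,\qquad0<\varepsilon<\varepsilon_0 .
\end{equation}
From any subsequence extract one that $\Gamma$-converges to some $f_*$. By \eqref{UI}, $f_*$ is not identically infinite on any nondegenerate interval. So by Lemma~\ref{lem:compact} we may assume that $\hat d_j\to d_*$ uniformly.

Let $q=(s,x)$ with $f_*(s)>0$, and fix $0<\lambda<f_*(s)$. For any cube $Q$ and any sufficiently small $r$, \eqref{test1} applies to $M_j$ for large $j$ and forces $\|T_\infty\|(N_{s,r})>0$. Taking $Q$ in a small neighborhood of $x$ and using equicontinuity, we see that the distance in $Z_j$ from $q\in M_j$ to $M_\infty$ tends to $0$. The same argument with the two spaces exchanged gives, for each $p\in M_\infty$, points $\Psi_j(p)\in M_j$ with $d_{Z_j}(p,\Psi_j(p))\to0$.

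Along a diagonal subsequence, $\Psi_j(p)$ converges in $M$ for all $p$ in a countable dense set. The limits define an isometric embedding $\Psi\colon M_\infty\to Y$. For $q$ as above, let $p'$ be an accumulation point of points of $M_\infty$ nearest to $q$ in $Z_j$. Then $d_*(\Psi(p),q)=\hat d_\infty(p,p')$ for all $p$, so $q=\Psi(p')$. Thus $Y'=\Psi(M_\infty)$ contains $Y^+$, and Proposition~\ref{prop:rigid} applies. As before we obtain \eqref{either}, and hence \eqref{C1} after suitable time reversals. These do not affect \eqref{UI}.

By \eqref{C1}, $m_j\to m_\infty$ pointwise on $\{|s-t|\ge\varepsilon\}$, and $m_j\le1+\max f_\infty$ there for large $j$. Bounded convergence and \eqref{UI} now give \eqref{C2}.
\end{proof}

\subsection{Examples and optimal exponents}

\begin{ex}[A single spike]\label{ex:spike}
Let $f_\infty=1$ and $f_j(t)=1+H_j(1-|t-c|/\delta_j)_+$, where $c\in I$, $\delta_j\to0$ and $H_j\to\infty$.

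\textbf{Claim.} Uniform and GH convergence to $M_\infty$ always hold. SWIF convergence to $M_\infty$ is equivalent to $\delta_j^2H_j^n\to0$ if $c\in(a,b)$, and to $\delta_jH_j^n\to0$ if $c\in\{a,b\}$. For $c\in(a,b)$ and $\delta_j=H_j^{-3n/4}$ it holds although $V(M_j)\to\infty$.
\end{ex}

\begin{proof}
Condition \eqref{C1} holds. For $1<\lambda<1+H_j$ and large $j$, the set $\{f_j>\lambda\}$ is an interval containing $c$ whose length is comparable to $\delta_j(1-(\lambda-1)/H_j)$. By \eqref{layer}, $\En(f_j)-\En(1)=\int_1^\infty n\lambda^{n-1}e_j(\lambda)\,d\lambda$ is comparable to $\delta_j^2H_j^n$ in the first case and to $\delta_jH_j^n$ in the second. Finally, $V(M_j)-V(M_\infty)$ is comparable to $\delta_jH_j^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
Condition \eqref{C1} holds, so $m_j\to m_\infty$ off the diagonal. We have $m_j(s,t)^n\le f_j(t)^n$ and $m_j(s,t)^n\le f_j(s)^{n/2}f_j(t)^{n/2}$. Under the respective hypotheses the right-hand sides are uniformly integrable for $\nu\otimes dt$, which gives \eqref{C2}. In Example~\ref{ex:spike}, $\int|f_j-1|^p$ is comparable to $\delta_jH_j^p$. Hence the choices $c=a$, $\delta_j=H_j^{-n}$ and $c\in(a,b)$, $\delta_j=H_j^{-n/2}$ show that the exponents are optimal.
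\end{proof}

\section{Convergence of globally hyperbolic spacetimes}\label{sec:slab}

Let $\phi_j\colon M_j\to M_\infty$ be as in Theorem~\ref{thm:slab}. We drop the index $\infty$, and Lipschitz constants refer to the null distances. The plan is to show that $1$-Lipschitz functions on $M_j$ subconverge to $1$-Lipschitz functions on $M$. This controls distances on a set of almost full volume, and the rest of $M_j$ can be cut off.

\subsection{Approximate charts}

If $v$ is $L$-Lipschitz on $M$, then
\begin{equation}\label{reg}
 v_j(p)=\inf_{q\in M_j}\big(v(\phi_j(q))+L\,\hat d_j(p,q)\big)
\end{equation}
is $L$-Lipschitz on $M_j$, and $|v_j-v\circ\phi_j|\le L\varepsilon_j$ by \eqref{below}.

Let $U$ be a $\delta$-chart of $M$, identified with a box in $\R^{n+1}$. Extend $x^0,\dots,x^n$ to $1$-Lipschitz functions on $M$ and apply \eqref{reg}. We obtain maps
\[
 \Psi_j=(x_j^0,\dots,x_j^n)\colon U_j=\phi_j^{-1}(U)\to\R^{n+1}
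\]
with $1$-Lipschitz components and $\sup|\Psi_j-\phi_j|\to0$. Let $J_j$ be the Jacobian of $\Psi_j$ with respect to $\mu_j$. Then $|J_j|\le1$ by Hadamard's inequality. Put
\[
 \tilde\mu_j=\Psi_{j\#}(\mu_j|_{U_j}),\qquad N_j(y)=\#\Psi_j^{-1}(y),\qquad E_j=\{N_j=1\}.
\]
Statements about these objects are meant on a fixed compact subset of $U$ and for large $j$. The set $U_j$ lies in the interior of $M_j$, and $\phi_j(\partial U_j)\subseteq\partial U$. So $\Psi_j$ has degree one by homotopy invariance, and the area formula gives
\begin{equation}\label{degree}
 \Psi_{j\#}(J_j\mu_j)=\Leb,\qquad\Leb\le N_j\Leb\le\tilde\mu_j,\qquad1_{E_j}\Leb\ge(2-N_j)\Leb\ge2\Leb-\tilde\mu_j .
\end{equation}

\begin{lem}\label{lem:lsc}
We have $\liminf V(M_j)\ge V(M)$. If $V(M_j)\to V(M)$, then $\phi_{j\#}\mu_j\to\mu$ weakly, and $\tilde\mu_j\to\mu$ weakly in every $\delta$-chart.
\end{lem}

\begin{proof}
Let $\mu_*$ be a weak limit of $\phi_{j\#}\mu_j$ along a subsequence with bounded volumes. Then $\tilde\mu_j\to\mu_*$ in $U$, so $\mu_*\ge\Leb\ge(1-2n\delta)\mu$ there. Since the chart and $\delta$ are arbitrary, $\mu_*\ge\mu$. If the total masses agree, then $\mu_*=\mu$.
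\end{proof}

From now on we assume that $V(M_j)\to V(M)$. For a $1$-Lipschitz function $w$ on $M_j$ define, for almost every $y$,
\[
 \bar w(y)=\sum_{\Psi_j(p)=y}\operatorname{sgn}J_j(p)\,w(p).
\]
For almost every $y\in E_j$ this is the value of $w$ at the unique preimage of $y$. For a constant vector $\xi$ and a test function $\varphi$, the area formula and integration by parts give
\begin{equation}\label{parts}
 \int\bar w\,\partial_\xi\varphi\,d\Leb=-\int_{U_j}(\varphi\circ\Psi_j)\,dw\wedge\Psi_j^*\big(i_\xi(dx^0\wedge\dots\wedge dx^n)\big).
\end{equation}
In particular $\bar w$ has locally bounded variation, and
\begin{equation}\label{BV}
 |D\bar w|\le C(n)\,\tilde\mu_j .
\end{equation}

\subsection{Convergence of Lipschitz functions}

In the almost null directions $\xi=\partial_0\pm\partial_1$ we need the sharp constant in \eqref{BV}. It comes from the following lemma on $\R\times\R^n$, with $\gamma$ Euclidean.

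\begin{lem}\label{lem:linear}
Let $\alpha_0,\dots,\alpha_n,\beta_2,\dots,\beta_n,\omega$ be covectors with $F^*\le1$. Let $J=\det(\alpha_0,\dots,\alpha_n)$. For $i\ge2$ let $J^i$ be the same determinant with $\alpha_1$ replaced by $\beta_i$ and $\alpha_i$ replaced by $(\alpha_i-\alpha_1)/\sqrt2$. For every $\kappa>0$ there are $C_1,C_2>0$, depending only on $\kappa$ and $n$, such that
\[
 |\det(\omega,\alpha_1\mp\alpha_0,\alpha_2,\dots,\alpha_n)|\le1+\kappa+C_1\sum_{i=2}^n(1-J^i)+C_2(1-J).
\]
\end{lem}

\begin{proof}
The Euclidean norm is at most $F^*$, so $J\le1$. Suppose that $J=1$. Then the $\alpha_i$ are orthonormal and both norms agree on them. So one of them is $\pm dt$ and the others are spatial. Moreover $J^i=\langle\beta_i,(\alpha_1+\alpha_i)/\sqrt2\rangle\le1$.

Suppose in addition that all $J^i=1$. Then $\beta_i=(\alpha_1+\alpha_i)/\sqrt2$, and $F^*(\beta_i)\le1$ rules out $\alpha_i=\pm dt$ for $i\ge2$. So the dual basis satisfies $F(e_0\pm e_1)=1$, and the left-hand side equals $|\omega(e_0\pm e_1)|\le1$.

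If $P$ and $R\ge0$ are continuous functions on a compact set and $P>0$ on $\{R=0\}$, then $P+CR>0$ for large $C$. Apply this first on $\{J=1\}$ with $R=\sum(1-J^i)$, and then on the set of all tuples with $R=1-J$.
\end{proof}

\begin{prop}\label{prop:functions}
Let $w_j\colon M_j\to[0,K]$ be $1$-Lipschitz. Then there is a $1$-Lipschitz function $w$ on $M$ such that $\int|w_j-w\circ\phi_j|\,d\mu_j\to0$ along a subsequence.
\end{prop}

\begin{proof}
Pass to a subsequence along which $(\phi_j,w_j)_\#\mu_j$ converges weakly to a measure $\hat\mu$ on $M\times[0,K]$. Its first marginal is $\mu$.

\textit{Step 1: Limits in a chart.} Fix a $\delta$-chart $U$. By \eqref{BV} and $|\bar w_j|\le KN_j$, a further subsequence of $\bar w_j$ converges in $L^1_{\mathrm{loc}}(U)$ to a function $w_U$. It satisfies $|Dw_U|\le C\mu$, so it has a Lipschitz representative.

Apply Lemma~\ref{lem:linear} at almost every point of $U_j$, with $\alpha_i=dx_j^i$ and $\omega=dw_j$. For $\beta_i$ take the differential of the approximation \eqref{reg} of a $1$-Lipschitz extension of $(x^1+x^i)/\sqrt2$. Then $J^i_j$ is bounded, and it is the Jacobian of a map that is uniformly close to $\phi_j$ followed by a rotation. So the degree argument behind \eqref{degree} shows that $\Psi_{j\#}(J_j^i\mu_j)\to\Leb$ weakly in $U$. For $\xi=\partial_0\pm\partial_1$, the form pulled back in \eqref{parts} is $(dx^1\mp dx^0)\wedge dx^2\wedge\dots\wedge dx^n$. Passing to the limit there gives $|\partial_\xi w_U|\,\Leb\le(1+\kappa)\mu+C_\kappa(\mu-\Leb)$. By \eqref{chart},
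\begin{equation}\label{sharp}
 |(\partial_0\pm\partial_1)w_U|\le1+\kappa+C'_\kappa\delta
\end{equation}
almost everywhere. Since $w_U$ is Lipschitz, this holds at every point of differentiability.

Let $\theta\ge0$ be continuous with compact support in $U\times\R$. Using $|J_j|\le1$, the area formula, the convergence of $\bar w_j$ and \eqref{degree}, we get
\begin{align*}
 \int\theta\,d\hat\mu=\lim\int_{U_j}\theta(\Psi_j,w_j)\,d\mu_j
 &\ge\limsup\int_{E_j}\theta(y,\bar w_j(y))\,d\Leb\\
 &=\limsup\int_{E_j}\theta(y,w_U(y))\,d\Leb\ \ge\int\theta(y,w_U(y))\,d(2\Leb-\mu).
\end{align*}
Thus
\begin{equation}\label{graph}
 \hat\mu\ge(1-4n\delta)\,(\mathrm{id},w_U)_\#\mu\quad\text{on }U\times\R .
\end{equation}

\textit{Step 2: Patching.} Since $1-4n\delta\ge\frac34$ and $\hat\mu$ has marginal $\mu$, two functions satisfying \eqref{graph} cannot have disjoint graphs over a nonempty open set. So the functions $w_U$, for all charts and all $\delta$, are restrictions of a single locally Lipschitz function $w$ on the interior of $M$. Letting $\delta\to0$ in \eqref{graph} gives $\hat\mu=(\mathrm{id},w)_\#\mu$.

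At a point of differentiability of $w$, apply \eqref{sharp} to charts centered there. Letting first $\delta\to0$ and then $\kappa\to0$ gives $|dw(\partial_t\pm e)|\le1$ for all spatial unit vectors $e$. That is, $F^*(dw)\le1$, and $w$ extends to a $1$-Lipschitz function on $M$. Finally, $\int|w_j-w\circ\phi_j|\,d\mu_j\to\int|s-w(p)|\,d\hat\mu(p,s)=0$.
\end{proof}

\subsection{Distances on a good set}

\begin{prop}\label{prop:good}
There are compact sets $W_j\subseteq M_j$ and positive numbers $\kappa_j\to0$ such that $\mu_j(M_j\setminus W_j)\to0$ and
\[
 |\hat d_j(p,q)-\hat d(\phi_j(p),\phi_j(q))|\le\kappa_j,\qquad p,q\in W_j .
\]
\end{prop}

\begin{proof}
Fix $\kappa\in(0,1)$ and an interior point $p_0\in M$.

\textit{Step 1: A small set of definite volume.} Take a $\delta$-chart $U$ at $p_0$ and a Euclidean ball $D$ of radius $r$ about $p_0$ with $\overline{2D}\subset U$. We use the estimate $|v(y)-v_D|\le C\int_D|y-z|^{-n}|Dv(z)|\,dz$ for almost every $y\in D\subset\R^{n+1}$, where $v\in W^{1,1}(D)$ has mean $v_D$ \cite[Lemma 7.16]{GT}. By mollification and \eqref{BV}, every $1$-Lipschitz function $w$ on $M_j$ satisfies
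\begin{equation}\label{potential}
 |\bar w(y)-\bar w_D|\le P_j(y):=C\int_{2D}|y-z|^{-n}\,d\tilde\mu_j(z)\quad\text{for almost every }y\in D .
\end{equation}
In this step all constants depend only on $n$. For large $j$ we have $\int_DP_j\,d\Leb\le Cr\tilde\mu_j(2D)\le C'r\Leb(D)$. Also $\Leb(E_j\cap D)\ge\frac12\Leb(D)$ by \eqref{degree} and \eqref{chart}. So $P_j\le4C'r$ on a Borel set $E_j'\subseteq E_j\cap D$ of measure at least $\frac14\Leb(D)$.

Apply \eqref{potential} to the distance functions from a countable dense subset of $M_j$. After removing a null set from $E_j'$, we find that $S_j=\Psi_j^{-1}(E_j')$ has $\hat d_j$-diameter at most $8C'r$. Moreover $\mu_j(S_j)\ge\frac14\Leb(D)$. Fix $r$ so small that, for large $j$, $S_j$ has diameter at most $\kappa$ and $\phi_j(S_j)$ lies within distance $\kappa$ of $p_0$.

\textit{Step 2: Distances from this set.} Choose $p_j\in S_j$. We claim that
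\begin{equation}\label{anchor}
 \hat d_j(p_j,q)\le\hat d(p_0,\phi_j(q))+3\kappa
\end{equation}
for all $q$ outside a set whose $\mu_j$-measure tends to $0$. Along any subsequence, apply Proposition~\ref{prop:functions} to $w_j=\min\{\hat d_j(p_j,\cdot),\operatorname{diam}M+3\}$. Since $w_j\le\kappa$ on $S_j$, and $\mu_j(S_j)$ is bounded below, the limit satisfies $w(p_0)\le2\kappa$. Hence $w\le\hat d(p_0,\cdot)+2\kappa$. Where \eqref{anchor} fails we therefore have $w_j\ge w\circ\phi_j+\kappa$. This proves the claim.

Now let $p_0$ run through a finite $\kappa$-dense set of interior points, and let $W_j$ be the set on which all the inequalities \eqref{anchor} hold. Given $p,q\in W_j$, choose $p_0$ within distance $\kappa$ of $\phi_j(p)$. The triangle inequality through $p_j$ gives $\hat d_j(p,q)\le\hat d(\phi_j(p),\phi_j(q))+8\kappa$. Together with \eqref{below}, a diagonal choice $\kappa\to0$ completes the proof.
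\end{proof}

\subsection{Intrinsic flat convergence}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
By Lemmas~\ref{lem:mass} and~\ref{lem:lsc} it remains to prove SWIF convergence. Extend the two null distances to a metric on $M_j\sqcup M$ by
\[
 d(p,q)=\inf_{z\in W_j}\big(\hat d_j(p,z)+\kappa_j+\hat d(\phi_j(z),q)\big),\qquad p\in M_j,\ q\in M .
\]
The triangle inequality follows from Proposition~\ref{prop:good}. This gives isometric embeddings $\iota_j$ of $M_j$ and $\iota_j'$ of $M$ into $\ell^\infty$ with $\|\iota_j-\iota_j'\circ\phi_j\|\le\kappa_j$ on $W_j$.

Embed $M$ smoothly in a Euclidean space, where it is a Lipschitz neighborhood retract. Apply \eqref{reg} to the coordinate functions and retract. For large $j$ this gives $L$-Lipschitz maps $\Theta_j\colon M_j\to M$, with $L\ge1$ independent of $j$. They are homotopic to $\phi_j$ through maps whose uniform distance from $\phi_j$ tends to $0$. The function $\zeta_j=\|\iota_j-\iota'_j\circ\Theta_j\|$ is $(L+1)$-Lipschitz and tends to $0$ uniformly on $W_j$. Below, $C$ depends only on $n$, $L$ and $V(M)$.

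Fix $\theta>0$, and let $b(\theta)$ be the $\mu$-measure of the closed $2\theta$-neighborhood of $\partial M$. The degree of $\Theta_j$ is one outside the $\theta$-neighborhood of $\partial M$ for large $j$, so $\Theta_{j\#}T_j=T$ there. By Lemmas~\ref{lem:mass} and~\ref{lem:lsc},
\begin{equation}\label{final1}
 \limsup\mass(\Theta_{j\#}T_j-T)\le Cb(\theta).
\end{equation}

Let $\psi_j=\max\{\zeta_j,\theta-\dist(\cdot,\partial M_j)\}$. By \eqref{below}, $\phi_j$ maps the $\theta$-neighborhood of $\partial M_j$ into the $2\theta$-neighborhood of $\partial M$ for large $j$. Hence $\limsup\mu_j(\{\psi_j>\theta/8\})\le b(\theta)$. Choose a smooth function $\tilde\psi_j$ with $|\tilde\psi_j-\psi_j|\le\theta/8$ and $|d\tilde\psi_j|_{G_j}\le2(L+1)$. By the coarea formula and Sard's theorem there is a regular value $c_j\in(\frac\theta4,\frac\theta2)$ such that $\Omega_j=\{\tilde\psi_j\le c_j\}$ satisfies
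\[
 \theta\operatorname{Area}_{G_j}(\partial\Omega_j)+\mu_j(M_j\setminus\Omega_j)\le C\mu_j(\{\psi_j>\theta/8\}).
\]
Here we used that $\Omega_j$ is disjoint from $\partial M_j$, where $\psi_j\ge\theta$. On $\Omega_j$ we have $\zeta_j\le\theta$. Apply Lemma~\ref{lem:homotopy} to $\iota_j$ and $\iota_j'\circ\Theta_j$ on $(\Omega_j,G_j)$, and estimate the parts over $M_j\setminus\Omega_j$ by their masses. This gives
\begin{equation}\label{final2}
 \limsup\Fl\big(\iota_{j\#}T_j-\iota'_{j\#}\Theta_{j\#}T_j\big)\le C(\theta+b(\theta)).
\end{equation}
By \eqref{final1} and \eqref{final2}, $\limsup\dF(M_j,M)\le C(\theta+b(\theta))$. The right-hand side tends to $0$ with $\theta$.
\end{proof}

\begin{rmrk}
The absence of an area bound may seem to conflict with \cite[Example 3.1]{ABr}, where failure of SWIF convergence for a sequence of Riemannian balls is inferred from the divergence of their boundary areas. However, mass is only lower semicontinuous under flat convergence. In that example, removing a collar whose volume tends to $0$ leaves a Euclidean ball of radius $1-2/j$, so the sequence does converge.
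\end{rmrk}

\begin{thebibliography}{99}

\bibitem{A1} B.~Allen, \emph{Null distance and Gromov--Hausdorff convergence of warped product spacetimes}, Gen. Relativity Gravitation \textbf{55} (2023); arXiv:2306.03165.

\bibitem{A2} B.~Allen, \emph{Metric convergence of sequences of static spacetimes with the null distance}, arXiv:2510.02237.

\bibitem{ABr} B.~Allen and E.~Bryden, \emph{Volume above distance below with boundary II}, arXiv:2406.11541.

\bibitem{AB} B.~Allen and A.~Burtscher, \emph{Properties of the null distance and spacetime convergence}, Int. Math. Res. Not. IMRN (2022), 7729--7808; arXiv:1909.04483.

\bibitem{APS} B.~Allen, R.~Perales and C.~Sormani, \emph{Volume above distance below}, J. Differential Geom. \textbf{126} (2024); arXiv:2003.01172.

\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem{BCS} G.~Basso, P.~Creutz and E.~Soultanis, \emph{Filling minimality and Lipschitz-volume rigidity of convex bodies among integral current spaces}, arXiv:2209.12545.

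\bibitem{BS} A.N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{BG} A.~Burtscher and L.~Garc\'ia-Heveling, \emph{Global hyperbolicity through the eyes of the null distance}, arXiv:2209.15610.

\bibitem{DM} G.~Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.

\bibitem{DP} G.~Del Nin and R.~Perales, \emph{Rigidity of mass-preserving $1$-Lipschitz maps from integral current spaces into $\R^n$}, arXiv:2210.06406.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Iv} S.V.~Ivanov, \emph{Gromov--Hausdorff convergence and volumes of manifolds}, St. Petersburg Math. J. \textbf{9} (1998), 945--959.

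\bibitem{KS} M.~Kunzinger and R.~Steinbauer, \emph{Null distance and convergence of Lorentzian length spaces}, Ann. Henri Poincar\'e \textbf{23} (2022).

\bibitem{PZ} M.~Prados-Abad and O.~Zoghlami, \emph{Null distance on cosmological spacetimes and monotone convergence}, arXiv:2607.20063.

\bibitem{SV} C.~Sormani and C.~Vega, \emph{Null distance on a spacetime}, Classical Quantum Gravity \textbf{33} (2016), 085001.

\bibitem{SW} C.~Sormani and S.~Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. \textbf{87} (2011), 117--199.

\bibitem{Z} R.~Z\"ust, \emph{Lipschitz-volume rigidity of Lipschitz manifolds among integral currents}, arXiv:2302.07587.

\end{thebibliography}
\end{document}
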